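\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\ta}{\text{\sf tree-}\alpha}
\newcommand{\tp}{\operatorname{top}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{$\chi$-bounded intersections and excluding a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hereditary class is \emph{self-guarding} if, for every $k$, the intersections of $k$ of its members form a $\chi$-bounded class. We prove that for $H\neq P_5$, the class of $H$-free graphs is self-guarding if and only if $H$ is a star, or $P_4$, or a disjoint union of paths on at most three vertices each. In particular, two $P_6$-free graphs can intersect in a triangle-free graph of arbitrarily large chromatic number.

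We also prove that intersecting with a hereditary class that excludes a path always preserves $\chi$-boundedness if and only if the class excludes a complete multipartite graph and a trivially perfect graph.

This answers one question of Chaniotis, Koerts and Spirkl for all classes that exclude a path, and another for all classes defined by one excluded graph, except for the class of $P_5$-free graphs, which remains open.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and $\poi=\{1,2,\ldots\}$. The chromatic, clique and stability numbers of a graph $G$ are $\chi(G)$, $\omega(G)$ and $\alpha(G)$. We denote the $t$-vertex path by $P_t$, disjoint union by $+$, and the disjoint union of $r$ copies of $H$ by $rH$. A graph is \textit{$H$-free} if it has no induced copy of $H$, and a class \textit{excludes} $H$ if all its members are $H$-free. A class is \textit{hereditary} if it is closed under induced subgraphs. Such a class is \textit{$\chi$-bounded} if there is a nondecreasing function $f$ with $\chi(G)\leq f(\omega(G))$ for all its members $G$.

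The \textit{intersection} $H_1\cap\cdots\cap H_k$ of graphs on a common vertex set is the graph formed by their common edges. Gy\'arf\'as \cite{gyarfas} studied how $\chi$-boundedness behaves under unions and intersections. Unions preserve it, by a product coloring. Intersections do not, even for very simple classes: a triangle-free graph of arbitrarily large chromatic number can be the intersection of three interval graphs \cite{burling}, or of two chordal graphs \cite{felsner}.

Chaniotis, Koerts and Spirkl \cite{CKS} began a systematic study of the exceptions. Shortening their terms ``intersectionwise $\chi$-guarding'' and ``intersectionwise self-$\chi$-guarding,'' we say that a hereditary class $\mca{G}$ is
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item \textit{guarding} if for every $\chi$-bounded class $\mca{B}$, the graphs $A\cap B$ with $A\in\mca{G}$ and $B\in\mca{B}$ form a $\chi$-bounded class; and
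\item \textit{self-guarding} if for every $k\in\poi$, the graphs $H_1\cap\cdots\cap H_k$ with $H_1,\ldots,H_k\in\mca{G}$ form a $\chi$-bounded class.
\end{itemize}

\begin{question}[Chaniotis, Koerts, Spirkl \cite{CKS}]\label{q:guard}
Which hereditary classes are guarding?
\end{question}

\begin{question}[Chaniotis, Koerts, Spirkl \cite{CKS}]\label{q:self}
Which hereditary classes are self-guarding? In particular, for which graphs $H$ is the class of $H$-free graphs self-guarding?
\end{question}

Both properties imply $\chi$-boundedness, so a full answer to either question would decide the Gy\'arf\'as--Sumner conjecture. Classes that exclude a path are a natural place to look for exact answers, since they are all $\chi$-bounded \cite{gyarfas}. A graph is \textit{trivially perfect} if it is $P_4$-free and $C_4$-free, and a \textit{linear forest} is a disjoint union of paths. The closest earlier results, all found in \cite{CKS}, are as follows:
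\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item the class of $H$-free graphs is guarding exactly when $H$ is $P_2$, $P_3$ or edgeless;
\item a guarding class must exclude a complete multipartite graph and a trivially perfect graph;
\item if the class of $H$-free graphs is self-guarding, then $H$ is a star or a linear forest;
\item the class of $H$-free graphs is self-guarding when $H$ is a star, $P_4$ (see also \cite{gyarfas}), or $P_3+rP_2$.
\end{itemize}
To our knowledge, no linear forest was known to give a negative answer to Question~\ref{q:self}, and already $2P_3$ and $P_4+P_1$ were undecided. Our main result decides all graphs but one:

\begin{theorem}\label{thm:main}
Let $H$ be a nonnull graph other than $P_5$. The class of $H$-free graphs is self-guarding if and only if $H$ is a star, or $H=P_4$, or every component of $H$ is a path on at most three vertices.
\end{theorem}

We were not able to settle the case $H=P_5$. The new positive cases come from our second result, which also answers Question~\ref{q:guard} for every class that excludes a path:

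\begin{theorem}\label{thm:paths}
Let $\mca{G}$ be a hereditary class that excludes a path.
\begin{enumerate}[{\rm (a)},leftmargin=8mm,itemsep=1mm]
\item $\mca{G}$ is guarding if and only if it excludes a complete multipartite graph and a trivially perfect graph.
\item If $\mca{G}$ excludes a trivially perfect graph or a complete bipartite graph, then $\mca{G}$ is self-guarding.
\end{enumerate}
\end{theorem}

Our starting point is the idea at the center of Hajebi and Spirkl's work on tree independence number \cite[Theorem 5.1]{HS1}. If the union of several $K_{a,a}$-free graphs has small stability number, then the vertex set splits into parts, in each of which \emph{one} of the graphs already has small stability number. After taking complements, this is a statement about intersections: a small clique number of $H_1\cap\cdots\cap H_k$ can be traced, part by part, to a single factor. We use this splitting, in the more general form given in their sequel \cite{HS2}, to remove components from the excluded graphs, and we alternate it with Gy\'arf\'as's path argument, which removes dominating vertices.

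The negative result needs a construction. It turns the classical on-line coloring game for bipartite graphs, which Gy\'arf\'as and Lehel \cite{GL} showed can be played on $P_6$-free graphs, into a single graph. That device is well known; see Krawczyk and Walczak \cite{KW}. What is new is the representation of this graph as an intersection of $(P_4+P_1)$-free graphs.
\medskip

Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:local} reduces Theorems~\ref{thm:main} and \ref{thm:paths} to three statements, which are proved in Sections~\ref{sec:split}, \ref{sec:signed} and \ref{sec:windows}. For completeness, we reprove the results of \cite{CKS} that we need.

\section{Preliminaries}\label{sec:prelim}

We use the following notation and facts.
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item For a graph $G$, we write $\overline{G}$ for its complement, $G[X]$ for the subgraph induced by $X$, and $N_G(v)$ for the set of neighbors of $v$. The \textit{complete join} of graphs is obtained from their disjoint union by adding all edges between different ones. We write $K_{r\times a}$ for the complete join of $r$ copies of $aP_1$. Every complete multipartite graph is an induced subgraph of some $K_{a\times a}$.

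\item A graph is trivially perfect if and only if every nonnull connected induced subgraph of it has a vertex adjacent to all its other vertices \cite{wolk}. The vertex set of a trivially perfect graph $G$ is the union of $\alpha(G)$ cliques, as follows by induction.

\item Every $P_4$-free graph is the comparability graph of a partial order \cite{CLS}, and comparability graphs satisfy $\chi=\omega$.

\item For $c,s\in\poi$, let $R_c(s)$ be the least $n$ such that every coloring of the pairs of an $n$-set with $c$ colors has a monochromatic $s$-subset \cite{ramsey}. If $G=H_1\cap\cdots\cap H_k$, we can give each edge of $G$ color $0$, and each nonedge a color $i$ such that it is a nonedge of $H_i$. Thus every set of $R_{k+1}(s)$ vertices has an $s$-subset that is a clique of $G$ or a stable set of some $H_i$.

\item For all $m,g\in\poi$, there is a graph with chromatic number $m$ and no cycle of length at most $g$ \cite{erdos}.

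\item A \textit{tree decomposition} of $G$ consists of a tree $T$ and a nonempty subtree $T_v$ for each $v\in V(G)$, such that $T_u$ and $T_v$ meet whenever $uv\in E(G)$. The \textit{bag} of a node $x$ is $\{v:x\in V(T_v)\}$. We denote by $\ta(G)$ the least $c$ such that $G$ has a tree decomposition in which no bag contains a stable set of size $c+1$.
\end{itemize}

\section{Local colorings}\label{sec:local}

Suppose that $G=A\cap B$ has small clique number. On a set where $A$ has small stability number, Ramsey's theorem forces $B$ to have small clique number. So, to prove that a class is guarding, it is enough to show that its members $A$ are ``local'': a subgraph of $A$ that is easy to color on every such set is easy to color everywhere. Our first step proves this for several graphs at once.

\begin{theorem}\label{thm:local}
For all $a,k,r,t\in\poi$ and every nonnull trivially perfect graph $Q$, there is a constant $c_{\ref{thm:local}}=c_{\ref{thm:local}}(a,k,r,t,Q)$ with the following property. Let $H_1,\ldots,H_k$ be $P_t$-free $Q$-free graphs on a common vertex set, such that $\Gamma=H_1\cap\cdots\cap H_k$ is $K_{r\times a}$-free. Let $G$ be a spanning subgraph of $\Gamma$, and let $\ell\in\poi$ be such that $\chi(G[X])\leq\ell$ whenever $\alpha(\Gamma[X])<a$. Then $\chi(G)\leq c_{\ref{thm:local}}\ell$.
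\end{theorem}

The other two steps are the following.

\begin{theorem}\label{thm:example}
For every $n\in\poi$, there are graphs $H_1,H_2,H_3$ on a common vertex set such that, with $G=H_1\cap H_2\cap H_3$:
\begin{enumerate}[{\rm (a)},leftmargin=8mm,itemsep=1mm]
\item $G$ is triangle-free and $\chi(G)\geq n$;
\item $H_1$ and $H_2$ are trivially perfect, and $H_3$ is $(P_4+P_1)$-free;
\item $H_1\cap H_3$ is $P_6$-free; and
\item $G[K]$ is bipartite for every clique $K$ of $H_1$.
\end{enumerate}
\end{theorem}

By (b) and (c), $G$ is the intersection of just two $P_6$-free graphs.

\begin{theorem}\label{thm:treealpha}
For all $c,t\in\poi$, the class of $P_t$-free graphs $G$ with $\ta(G)\leq c$ is self-guarding.
\end{theorem}

We now deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $\mca{G}$ exclude $P_t$.

\sta{\label{st:suff} If $\mca{G}$ excludes $K_{a\times a}$ and a trivially perfect graph $Q$, then $\mca{G}$ is guarding.}

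Let $\mca{B}$ be $\chi$-bounded with function $f:\poi\to\poi$. Let $G=A\cap B$ with $A\in\mca{G}$ and $B\in\mca{B}$, and let $\rho=R_2(a+\omega(G))$. Suppose that $\alpha(A[X])<a$. On a clique of $B[X]$ the graphs $G$ and $A$ coincide, so this clique has fewer than $\rho$ vertices. Hence $\chi(G[X])\leq\chi(B[X])\leq f(\rho)$. Theorem~\ref{thm:local}, with $k=1$ and $\Gamma=A$, gives $\chi(G)\leq c_{\ref{thm:local}}(a,1,a,t,Q)f(\rho)$. This proves \eqref{st:suff}.

\sta{\label{st:multi} If $\mca{G}$ contains all complete multipartite graphs, then it is not guarding.}

For $m\geq2$, let $G_m$ have chromatic number $m$ and no cycle of length at most $m^2$, and fix a proper $m$-coloring of $G_m$. Let $A_m$ be the complete multipartite graph whose parts are the color classes. Let $B_m$ be obtained from $G_m$ by making each color class a clique. Then $A_m\cap B_m=G_m$ is triangle-free, so it suffices to show that the induced subgraphs of the graphs $B_m$ form a $\chi$-bounded class.

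Let $\omega(B_m[X])=w\geq1$. Then $X$ has at most $w$ vertices in each color class, so $B_m[X]$ is the union of $G_m[X]$ and a $w$-colorable graph. If $w\leq m$, then $|X|\leq m^2$ and $G_m[X]$ is a forest. Otherwise $\chi(G_m[X])\leq m<w$. In both cases $\chi(B_m[X])\leq 2w^2$. This proves \eqref{st:multi}.

\sta{\label{st:tp} If $\mca{G}$ contains all trivially perfect graphs, then it is not guarding.}

Take $G$ and $H_1$ from Theorem~\ref{thm:example}, and let $B$ be the union of $G$ and $\overline{H_1}$. Then $G=H_1\cap B$. Every set $X$ of vertices is the union of $\alpha(H_1[X])\leq\omega(B[X])$ cliques of $H_1$. On each of them $B$ coincides with $G$, and so is bipartite. Therefore $\chi(B[X])\leq2\omega(B[X])$. As $G$ is triangle-free and $\chi(G)$ is arbitrarily large, this proves \eqref{st:tp}.
\medskip

Part (a) follows from \eqref{st:suff}, \eqref{st:multi} and \eqref{st:tp}. For (b), suppose first that $\mca{G}$ excludes a trivially perfect graph $Q$, and let $G$ be the intersection of $k$ members of $\mca{G}$. Apply Theorem~\ref{thm:local} with $\Gamma=G$, $a=\ell=1$ and $r=\omega(G)+1$. Only the empty set satisfies $\alpha(\Gamma[X])<1$, so $\chi(G)\leq c_{\ref{thm:local}}(1,k,\omega(G)+1,t,Q)$.

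Suppose next that $\mca{G}$ excludes $K_{a,a}$. Hajebi and Spirkl \cite[Theorem 1.4]{HS1} proved that for all $a,t\in\poi$, the $K_{a,a}$-free $P_t$-free graphs have bounded $\ta$. So $\mca{G}$ is self-guarding by Theorem~\ref{thm:treealpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the positive cases. Let $G=H_1\cap\cdots\cap H_k$, where each $H_i$ is $H$-free.
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item Let $H=K_{1,d}$. For $v\in V(G)$, the set $N_G(v)$ contains no stable set of size $d$ in any $H_i$. So $G$ has maximum degree less than $R_{k+1}(d+\omega(G))$.

\item Let $H=P_4$. Each $H_i$ is the comparability graph of a partial order. Intersect the first order with each of the others or its reverse, in all $2^{k-1}$ ways. The comparability graphs of the resulting orders have union $G$, so $\chi(G)\leq\omega(G)^{2^{k-1}}$.

\item Let every component of $H$ be a path on at most three vertices. Then $H$ is trivially perfect and is an induced subgraph of a path, so Theorem~\ref{thm:paths}(b) applies.
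\end{itemize}

Now let $H\neq P_5$ be none of these graphs. If $H$ has a cycle, then the $H$-free graphs include all graphs of large girth, and are not even $\chi$-bounded. So we may assume that $H$ is a forest.

Suppose that $H$ has a vertex of degree at least three. Then line graphs are $H$-free, because they are $K_{1,3}$-free. Complete multipartite graphs are also $H$-free, because $H$ is not a star. The \textit{shift graph} has as vertices the pairs $(i,j)$ with $1\leq i<j\leq n$, and $(i,j)$ is adjacent to $(j,l)$. It is triangle-free and has chromatic number at least $\log_2n$ \cite{EH}. It is the intersection of the line graph of $K_n$ with the two complete multipartite graphs defined by ``different first entries'' and ``different second entries.'' So the $H$-free graphs are not self-guarding.

Finally, suppose that $H$ is a linear forest. It has a component with at least four vertices, and it is neither $P_4$ nor $P_5$. Hence $H$ has an induced $P_4+P_1$. All three graphs $H_1,H_2,H_3$ of Theorem~\ref{thm:example} are therefore $H$-free, and again the class is not self-guarding.
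\end{proof}

\section{Splitting an intersection}\label{sec:split}

We prove Theorem~\ref{thm:local} by induction on the excluded trivially perfect graphs, each of which is disconnected or has a dominating vertex. For disconnected ones we use the splitting theorem below. It generalizes \cite[Theorem 5.1]{HS1}, and its case $c=2$ goes back to Chudnovsky, Scott and Seymour \cite{CSS}.

\begin{theorem}[Hajebi, Spirkl; 1.4 in \cite{HS2}]\label{thm:split}
For all $c,h,p\in\poi$ with $c,p\geq2$, there is a constant $c_{\ref{thm:split}}=c_{\ref{thm:split}}(c,h,p)$ with the following property. Let $G_1,\ldots,G_c$ be graphs on a set $V$ whose union is complete. For each $i$, let $F_{i,1},\ldots,F_{i,p_i}$, where $1\leq p_i\leq p$, be nonnull graphs on at most $h$ vertices such that $G_i$ has no induced copy of their complete join. Then $V$ is the union of $c_{\ref{thm:split}}$ sets $X$, each of which satisfies $|X|\leq1$ or has $G_i[X]$ being $F_{i,j}$-free for some $i$ and $j$.
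\end{theorem}

For dominating vertices we use the path argument of Gy\'arf\'as \cite{gyarfas}. The only change is that the path is grown in one graph while the chromatic number is measured in another.

\begin{lemma}\label{lem:path}
Let $L,t\in\poi$ with $t\geq2$. Let $H$ be a $P_t$-free graph and let $G$ be a spanning subgraph of $H$ such that $\chi(G[N_H(v)])\leq L$ for every vertex $v$. Then $\chi(G)\leq tL$.
\end{lemma}

\begin{proof}
Since $G$ is a subgraph of $H$, every nonempty set $X$ of vertices contains the vertex set $D$ of a component of $H[X]$ with $\chi(G[D])=\chi(G[X])$.

\sta{\label{st:grow} Let $s\geq2$. Suppose that $H[D]$ is connected, $\chi(G[D])>(s-2)L$, and $v\notin D$ has a neighbor in $D$ in $H$. Then $H$ has an induced $s$-vertex path that starts at $v$ and has all its other vertices in $D$.}

This is clear for $s=2$. For $s\geq3$, the graph $H[D\setminus N_H(v)]$ has a component with vertex set $D'$ such that $\chi(G[D'])>(s-3)L$. As $H[D]$ is connected, some $v'\in D\cap N_H(v)$ has a neighbor in $D'$ in $H$. Apply induction to $v'$ and $D'$, and add $v$ to the resulting path. This proves \eqref{st:grow}.
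\medskip

We may assume that $H$ is nonnull and connected. Choose a vertex $v$. By \eqref{st:grow} with $s=t$, the vertex set $D$ of every component of $H\setminus v$ satisfies $\chi(G[D])\leq(t-2)L$. Hence $\chi(G)\leq(t-2)L+1\leq tL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $t\geq2$. Let
$$\lambda=\max\left\{t,\ c_{\ref{thm:split}}\bigl(k+1,\max\{a,|V(Q)|\},\max\{r,2\}\bigr)\right\}.$$
The theorem follows, with $c_{\ref{thm:local}}=\lambda^{k|V(Q)|}$, from the next statement.

\sta{\label{st:induct} Let $Q_1,\ldots,Q_k$ be nonnull induced subgraphs of $Q$ with $s$ vertices in total. If $X\subseteq V(G)$ is such that $H_i[X]$ is $Q_i$-free for every $i$, then $\chi(G[X])\leq\lambda^s\ell$.}

We use induction on $s$. If some $Q_i$ has one vertex, then $X=\varnothing$. So assume that every $Q_i$ has at least two vertices, and let $L=\lambda^{s-1}\ell$.

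Suppose that some $Q_i$ is connected. Then it has a vertex $q$ adjacent to all its other vertices. For every $v\in X$, the graph $H_i[X\cap N_{H_i}(v)]$ is $(Q_i\setminus q)$-free, and so $\chi(G[X\cap N_{H_i}(v)])\leq L$ by induction. Lemma~\ref{lem:path}, applied to $H_i[X]$ and $G[X]$, gives $\chi(G[X])\leq tL\leq\lambda^s\ell$.

Thus we may assume that $Q_i=Q_i'+Q_i''$ for every $i$, where $Q_i'$ and $Q_i''$ are nonnull. The $k+1$ graphs
$$\overline{H_1}[X],\ \ldots,\ \overline{H_k}[X],\ \Gamma[X]$$
have a complete graph as their union. The graph $\overline{H_i}[X]$ has no induced copy of the complete join of $\overline{Q_i'}$ and $\overline{Q_i''}$. The graph $\Gamma[X]$ has no induced copy of the complete join of $r$ copies of $aP_1$. By Theorem~\ref{thm:split}, $X$ is the union of at most $\lambda$ sets $Y$, each satisfying one of the following:
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
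\item $|Y|\leq1$ or $\alpha(\Gamma[Y])<a$, and so $\chi(G[Y])\leq\ell\leq L$; or
\item for some $i$, the graph $H_i[Y]$ is $Q_i'$-free or $Q_i''$-free, and so $\chi(G[Y])\leq L$ by induction.
\end{itemize}
Hence $\chi(G[X])\leq\lambda L=\lambda^s\ell$. This proves \eqref{st:induct}, and with it Theorem~\ref{thm:local}.
\end{proof}

\section{Signed trees}\label{sec:signed}

In the on-line game behind this section, an adversary repeatedly merges two bipartite graphs, and chooses how to match up their sides only after both have been colored. The merges follow a fixed binary tree. The vertices of our graph are the possible records of the adversary's choices.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $T$ be the complete binary tree of height $2n-1$, where leaves have height $0$ and every other node has a \textit{left} and a \textit{right} child. Name the nodes $1,\ldots,m$ so that each node is larger than its children. In particular, $m$ is the root.

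Let $V$ be the set of all sequences $v=(v_1,\ldots,v_j)$ with $1\leq j\leq m$ and entries in $\{1,-1\}$. We write $|v|=j$, and regard $|v|$ as a node of $T$. Define a partial order on $V$ as follows:
$$u\leq v\quad\text{if $u$ is a prefix of $v$, and $|u|$ is equal to or a descendant of $|v|$ in $T$.}$$
For $u\leq v$, let $\sigma(u,v)$ be the product of the entries $v_i$ over all nodes $i$ at which the path of $T$ from $|v|$ down to $|u|$ moves to the right child. All these nodes satisfy $i\leq|v|$, so this is well defined, and $\sigma(v,v)=1$. The definition gives:

\sta{\label{st:mult} If $u\leq v\leq w$, then $\sigma(u,w)=\sigma(u,v)\sigma(v,w)$.}

Write $u\prec v$ if $u<v$ and $\sigma(u,v)=1$. By \eqref{st:mult}, $\prec$ is a strict partial order. For distinct $u,v\in V$, let
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item $uv\in E(H_1)$ if one of $u,v$ is a prefix of the other;
\item $uv\in E(H_2)$ if $|u|=|v|$, or one of $|u|,|v|$ is a descendant of the other; and
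\item $uv\in E(H_3)$ if $u$ and $v$ are incomparable under $\prec$.
\end{itemize}
A proper descendant of a node is smaller than that node, so $H_1\cap H_2$ is the comparability graph of $\leq$. Hence the edges of $G=H_1\cap H_2\cap H_3$ are exactly the pairs $u<v$ with $\sigma(u,v)=-1$.

\sta{\label{st:trianglefree} $G[K]$ is bipartite for every clique $K$ of $H_1$. In particular, $G$ is triangle-free.}

The members of $K$ are prefixes of one sequence $z$ of length $m$. Since $m$ is the root, $u\leq z$ for all $u\in K$. By \eqref{st:mult}, the map $u\mapsto\sigma(u,z)$ is a proper coloring of $G[K]$. Every triangle of $G$ would be a clique of $H_1$. This proves \eqref{st:trianglefree}.

\sta{\label{st:chi} $\chi(G)\geq n$.}

Let $\phi$ be a proper coloring of $G$. For $v\in V$ and $\varepsilon\in\{1,-1\}$, let
$$C_\varepsilon(v)=\{\phi(u):u\leq v,\ \sigma(u,v)=\varepsilon\}.$$
Note that $\phi(v)\in C_1(v)\setminus C_{-1}(v)$. Call $v$ \textit{rich} if $|C_1(v)|+|C_{-1}(v)|$ exceeds the height of $|v|$. We build a sequence of length $m$, one entry at a time, so that all its nonempty prefixes are rich.

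Suppose that the first $j-1$ entries have been chosen, and let $v$ be the sequence obtained by appending an entry $\delta$. If $j$ is a leaf, then $v$ is rich for either choice of $\delta$. Otherwise, let $j$ have height $h\geq1$. Let $x$ and $y$ be the prefixes whose lengths are the left and the right child of $j$, respectively. They do not depend on $\delta$, and they are rich. So we can choose $A_\varepsilon\subseteq C_\varepsilon(x)$ and $B_\varepsilon\subseteq C_\varepsilon(y)$ with
$$|A_1|+|A_{-1}|=|B_1|+|B_{-1}|=h.$$
Since $\sigma(x,v)=1$ and $\sigma(y,v)=\delta$, it follows from \eqref{st:mult} that $A_\varepsilon\cup B_{\delta\varepsilon}\subseteq C_\varepsilon(v)$ for both values of $\varepsilon$. There are two cases.
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item If $(A_1,A_{-1})\neq(B_1,B_{-1})$, choose $\delta=1$. Then $|A_1\cup B_1|+|A_{-1}\cup B_{-1}|>h$, so $v$ is rich.
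\item If $(A_1,A_{-1})=(B_1,B_{-1})$, choose $\delta=-1$. Both $C_1(v)$ and $C_{-1}(v)$ contain $A_1\cup A_{-1}$, and $\phi(v)$ belongs to the first but not to the second. So $|C_1(v)|+|C_{-1}(v)|\geq2|A_1\cup A_{-1}|+1>h$, and $v$ is rich.
\end{itemize}
In the end we obtain a rich sequence $z$ of length $m$. Then $|C_1(z)|+|C_{-1}(z)|\geq2n$, so $\phi$ uses at least $n$ colors. This proves \eqref{st:chi}.

\sta{\label{st:tops} If $H_1[X]$ is nonnull and connected, then some member of $X$ is a prefix of all members of $X$. Moreover, $H_1$ and $H_2$ are trivially perfect.}

Choose $x\in X$ of minimum length. If $x$ is a prefix of $y\in X$, and $y'\in X$ is adjacent to $y$ in $H_1$, then $x$ is a prefix of $y'$. By connectivity, $x$ is a prefix of every member of $X$, and so it is adjacent to all the others. Similarly, suppose that $H_2[X]$ is nonnull and connected, and choose $x\in X$ of maximum length. The same argument shows that $|y|$ is equal to or a descendant of $|x|$ for every $y\in X$, so $x$ is adjacent to all other members of $X$. This proves \eqref{st:tops}.

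\sta{\label{st:chain} If $x\prec u$ and $x\prec v$, and $u$ is a proper prefix of $v$, then $u\prec v$. Consequently, any two distinct elements that lie between two given elements under $\prec$ are comparable under $\prec$.}

The nodes $|u|$ and $|v|$ are both ancestors of $|x|$, and $|u|<|v|$. Thus $u<v$, and \eqref{st:mult} gives $\sigma(u,v)=\sigma(x,u)\sigma(x,v)=1$. For the second assertion, observe that two distinct elements with a common upper bound are prefixes of the same sequence, so one is a proper prefix of the other. This proves \eqref{st:chain}.

\sta{\label{st:gem} $H_3$ is $(P_4+P_1)$-free.}

Suppose not. The complement of $P_4$ is $P_4$. So the comparability graph of $\prec$ has an induced path with vertices $p_1,p_2,p_3,p_4$ in this order, and a further vertex $z$ adjacent to all four. Every element below $z$ is comparable to every element above $z$. As the complement of the path is connected, $p_1,\ldots,p_4$ are all above $z$ or all below $z$.

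The path is induced, so each of $p_2,p_3$ is either above both of its neighbors in the path or below both. Since $p_2$ and $p_3$ are adjacent, one of them is of each kind. Reversing the path if necessary, we may assume that $p_1,p_3\prec p_2$ and $p_3\prec p_2,p_4$. If $z$ is below all four vertices, then $p_1$ and $p_3$ lie between $z$ and $p_2$. If $z$ is above all four, then $p_2$ and $p_4$ lie between $p_3$ and $z$. Either way, \eqref{st:chain} gives a chord of the path, a contradiction. This proves \eqref{st:gem}.

\sta{\label{st:psix} $H_1\cap H_3$ is $P_6$-free.}

Suppose that $X$ induces $P_6$ in $H_1\cap H_3$. By \eqref{st:tops}, some $x\in X$ is a prefix of all members of $X$. Every vertex of $P_6$ has two nonneighbors that are adjacent to each other; let $u,v$ be such a pair for $x$. Both are adjacent to $x$ in $H_1$, so neither is adjacent to $x$ in $H_3$. Thus $x\prec u$ and $x\prec v$. Since $uv\in E(H_1)$, we may assume that $u$ is a proper prefix of $v$. But then $u\prec v$ by \eqref{st:chain}, contrary to $uv\in E(H_3)$. This proves \eqref{st:psix}.
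\medskip

Now (a) and (d) follow from \eqref{st:trianglefree} and \eqref{st:chi}, (b) from \eqref{st:tops} and \eqref{st:gem}, and (c) from \eqref{st:psix}.
\end{proof}

\section{Uniform paths and tree decompositions}\label{sec:windows}

It remains to prove Theorem~\ref{thm:treealpha}. We need a standard consequence of the line digraph inequality of Harner and Entringer \cite{HE}, whose proof we include. Directed paths need not be induced, and the length of a path is its number of arcs.

\begin{lemma}\label{lem:uniform}
For all $c,m,r\in\poi$, there is a constant $c_{\ref{lem:uniform}}=c_{\ref{lem:uniform}}(c,m,r)$ with the following property. Let $D$ be an acyclic digraph whose underlying graph has chromatic number at least $c_{\ref{lem:uniform}}$, and color its directed paths of length $r$ with $c$ colors. Then $D$ has a directed path of length $m+r$ all of whose subpaths of length $r$ have the same color.
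\end{lemma}

\begin{proof}
For $j\geq0$, let $D_j$ be the digraph whose vertices are the directed paths of length $j$ in $D$. Each directed path of length $j+1$ gives an arc of $D_j$, from its initial to its final subpath of length $j$. Thus $D_0=D$, every $D_j$ is acyclic, and the vertices of $D_{j+1}$ are the arcs of $D_j$. Consecutive arcs of $D_j$ are adjacent in $D_{j+1}$.

Given a proper coloring of $D_{j+1}$, color each vertex of $D_j$ with the set of colors on its outgoing arcs. The color of an arc belongs to the set at its tail but not to the set at its head. So this coloring is proper, and $\chi(D_j)\leq2^{\chi(D_{j+1})}$.

It follows that $\chi(D_r)>cm$ if $\chi(D)$ is large enough. Then one of the $c$ given color classes induces a subdigraph of $D_r$ with chromatic number more than $m$. This subdigraph has a directed path of length $m$; otherwise, coloring each vertex by the length of a longest directed path starting at it would be a proper $m$-coloring. The corresponding path of $D$ has the required property.
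\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treealpha}]
We may assume that $t\geq3$. Let $G=H_1\cap\cdots\cap H_k$, where each $H_i$ is $P_t$-free with $\ta(H_i)\leq c$. Let
$$r=R_{k+1}(\omega(G)+c+1),\qquad m=tr.$$
We show that $\chi(G)<c_{\ref{lem:uniform}}(4^k,m,r)$. Suppose otherwise.

For each $i$, fix a tree decomposition of $H_i$ in which no bag contains a stable set of size $c+1$, and choose a root of its tree. Let $\tp_i(v)$ be the node closest to the root whose bag contains $v$. Here we regard every node as an ancestor of itself. If $u$ and $v$ share a bag of the $i$th decomposition, then one of $\tp_i(u),\tp_i(v)$ is an ancestor of the other.

Orient $G$ acyclically. Color each directed path $y_0,\ldots,y_r$ by recording, for every $i$,
\begin{itemize}[itemsep=1mm,leftmargin=8mm]
\item whether $\tp_i(y_1)$ is an ancestor of $\tp_i(y_0)$; and
\item whether $y_0$ and $y_r$ share a bag of the $i$th decomposition.
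\end{itemize}
Let $x_0,\ldots,x_{m+r}$ be the path given by Lemma~\ref{lem:uniform}, and let $W=\{x_r,\ldots,x_{2r}\}$.

\sta{\label{st:bag} For every $i$, the set $W$ lies in one bag of the $i$th decomposition.}

Fix $i$, and consider the path $x_0,\ldots,x_m$. Consecutive vertices share a bag, so by the first bullet the nodes $\tp_i(x_j)$ move monotonically toward the root or monotonically away from it. Let $z_0,\ldots,z_m$ be this path or its reverse, chosen so that $\tp_i(z_{j+1})$ is an ancestor of $\tp_i(z_j)$ for all $j$. Since $m\geq3r$, we have $W=\{z_p,\ldots,z_{p+r}\}$ for some $p\geq r$. Let $\beta_j$ be the bag of $\tp_i(z_j)$.

Suppose that $j<l$, and that $z_j$ and $z_l$ share a bag. Then the subtree of $z_l$ contains both a descendant of $\tp_i(z_j)$ and the node $\tp_i(z_l)$. It therefore contains the path between them, and so
$$z_l\in\beta_j\cap\beta_{j+1}\cap\cdots\cap\beta_l.\eqno(*)$$

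By the second bullet, either $z_j$ and $z_{j+r}$ share a bag for all $j\in\{0,\ldots,m-r\}$, or they do so for no such $j$. In the latter case, $(*)$ shows that no two vertices $z_j,z_l$ with $l-j\geq r$ share a bag, and so no two such vertices are adjacent in $H_i$. Then the connected graph $H_i[\{z_0,\ldots,z_m\}]$ has no path from $z_0$ to $z_m$ with fewer than $m/r=t$ edges. A shortest such path contains an induced $P_t$, a contradiction.

So the former case holds. For $p\leq l\leq p+r$, the vertices $z_{l-r}$ and $z_l$ share a bag, and $l-r\leq p\leq l$. Hence $z_l\in\beta_p$ by $(*)$. This proves \eqref{st:bag}.
\medskip

Since $|W|>r$, some subset of $W$ of size $\omega(G)+c+1$ is a clique of $G$ or a stable set of some $H_i$. The first is impossible, and the second contradicts \eqref{st:bag}. This proves Theorem~\ref{thm:treealpha}.
\end{proof}

\end{document}
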